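\documentclass[prx,aps,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{d_{\rm TV}}

\begin{document}

\title{Echo state network with provable transferability for coarsening dynamics of charge density waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Echo state networks (ESNs) are recurrent networks in which only a linear readout is trained. Local ESNs fitted to small lattices have been used to simulate the coarsening of charge-density waves (CDW) in the semiclassical Holstein model on much larger ones, but the evidence for this transferability is numerical. Here we construct a local ESN for which it can be proved. The network takes the lattice distortions as input, its neurons are wired along random walks, and it injects noise at the level of its training residual. At any positive temperature, it reproduces the joint statistics of the distortions and the CDW order in a box of side $b$ over $K$ time steps to within $\varepsilon$, uniformly in the lattice size. The numbers of neurons and of training runs are polynomial in $K$, $b$ and $1/\varepsilon$. After a fixed resummation of the neurons, it suffices to train on single time steps of a lattice of side $O(\log(Kb/\varepsilon))$, so that the data contain no domains at all. We also show that input weights tied by distance leave an error that no reservoir size removes, and that the guarantees extend to simulations at fixed electron number in the thermodynamic limit. The results are asymptotic, and the polynomial degrees are large at low temperature.
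\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Reservoir computing offers a simple way to learn a dynamical system from time series. A fixed random network is driven by the data, and a linear readout is fitted to predict the next step~\cite{jaeger01,lukosevicius09}. For a spatially extended system, copies of an echo state network (ESN) can be assigned to different regions, each reading only its surroundings~\cite{pathak18,chauhan23}. The forecast soon departs from the true trajectory, yet its statistics often remain correct.

Dinh, Fan and Chern~\cite{dinh24} applied this idea to the coarsening of charge-density waves (CDW) in the semiclassical Holstein model. Their ESN was trained on a $40\times40$ lattice, where it matched the exact correlation functions. On a $120\times120$ lattice it gave a domain size $L(t)\sim t^{0.375}$, below the Allen-Cahn law $t^{1/2}$~\cite{bray94}. Slow growth is also found with machine learning (ML) force fields~\cite{cheng23}. Later models incorporate the lattice symmetry more fully~\cite{fan26a,fan26b,jang26} or couple recurrent memory to a graph network~\cite{rayat26}. All of them are validated numerically, and their purpose is to reach sizes and times at which such validation is costly.

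Existing theory covers parts of this problem. Random reservoirs admit approximation bounds when driven by the true input~\cite{gonon23}. Tight-binding observables have exponentially convergent body-ordered approximations~\cite{thomas21}, and linear interatomic potentials have finite-sample guarantees~\cite{torabi26}. These results do not control a long simulation in which the model feeds on its own output. Xi~\cite{xi26} proved a size-uniform bound for local diffusion models, assuming control of the learned error along the model's own runs and of a time-dependent response constant. Khoo {\em et al.}~\cite{khoo26} obtained bounds uniform in volume and time for reversible spin dynamics, in the stationary norm and assuming a spectral gap. Coarsening is neither stationary nor gapped. For such a process, the usual Gronwall estimate grows exponentially with time.

In this paper, we prove that a suitably designed ESN learns the coarsening of the Holstein model at polynomial cost and transfers to arbitrarily large lattices. The argument runs from the training data to the generated statistics, with no assumption of mixing, of an electronic gap, or of successful optimization. Theorem~\ref{thm:quench} treats ridge regression on ordinary quench data. Theorem~\ref{thm:log} reduces the side of the training lattice to the logarithm of the prediction time. To our knowledge, these are the first guarantees of this kind for a learned model of phase ordering in an electron system.

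Our setting differs from that of Ref.~\cite{dinh24} in two respects. The network reads the lattice distortion and returns the CDW order as a second output, and it advances by one integration step at a time. It is not given forces, momenta or the Hamiltonian. No simulations are reported.

The paper is organized as follows. Section~\ref{sec:review} describes the training and relates the one-step error to the error in long-time statistics. Section~\ref{sec:TDGL} applies this relation to Ginzburg-Landau cell dynamics and shows that it is nearly optimal. Section~\ref{sec:cdw} contains the results for the Holstein model, and Sec.~\ref{sec:conclusion} gives a conclusion and outlook.

\section{ESN for phase ordering dynamics}
\label{sec:review}

\subsection{Echo state network: brief review}

Consider a real field $X_i^s$ on a periodic square lattice with $N=\ell^2$ sites. The index $s$ counts time steps, and the initial data are $X^{-1}$ and $X^0$. Each site carries a reservoir state $\mathbf u_i^s$, obtained by applying fixed activation functions to $\mathbb W_{\rm res}\mathbf u_i^{s-1}+\mathbb W_{\rm in}\mathbf x_i^s$. The input $\mathbf x_i^s$ lists the field in the block of side $2R+1$ centered at $i$. Thus $\mathbf u_i^s$ is a function, the same at every site, of the history of that block. We call $R$ the range.

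The training set consists of $N_{\rm run}$ independent runs. Let $\hat{\mathcal E}(\mathbf w)$ be the average of $(\mathbf w\cdot\mathbf u_i^s-X_i^{s+1})^2$ over runs, sites and steps, and let $\mathcal E(\mathbf w)$ be its expectation for a fixed reservoir. Ridge regression returns the minimizer $\hat{\mathbf w}$ in
\begin{equation}
\label{eq:ridge}
\hat\sigma^2=\min_{\mathbf w}\Bigl[\hat{\mathcal E}(\mathbf w)+\eta\,(1+|\mathbf w|^2)\Bigr].
\end{equation}
We use the minimum value itself as a noise variance. In prediction, the network is driven by its own output,
\begin{equation}
\label{eq:closed}
\hat X_i^{s+1}=\hat{\mathbf w}\cdot\mathbf u_i^s+\hat\sigma\,\xi_i^s ,
\end{equation}
where the $\xi_i^s$ are independent standard normal variables. The following elementary estimate controls the training.

\begin{lemma}
\label{lem:ridge}
Suppose that $\mathbf z=(\mathbf u_i^s,X_i^{s+1})$ satisfies $\E|\mathbf z|^4\le m_4$ at all training sites and steps, and that $N_{\rm run}\ge m_4/(p\eta^2)$. With probability at least $1-p$, for every $\mathbf w$,
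\begin{equation}
\mathcal E(\hat{\mathbf w})\le\hat\sigma^2\le\mathcal E(\mathbf w)+2\eta\,(1+|\mathbf w|^2).
\end{equation}
\end{lemma}

\begin{proof}
The loss $\hat{\mathcal E}$ is the quadratic form, at $(\mathbf w,-1)$, of the empirical average of $\mathbf z\mathbf z^{\rm t}$. This matrix is a mean of $N_{\rm run}$ independent matrices, each of mean squared Frobenius norm at most $m_4$. By Chebyshev's inequality it is within $\eta$ of its expectation with probability at least $1-p$. Then $|\hat{\mathcal E}(\mathbf w)-\mathcal E(\mathbf w)|\le\eta(1+|\mathbf w|^2)$ for all $\mathbf w$, and both inequalities follow from Eq.~(\ref{eq:ridge}).
\end{proof}

\subsection{ML framework for phase ordering dynamics}

Let the true dynamics be a translation-invariant process
\begin{equation}
\label{eq:true}
X_i^{s+1}=F_i^s+\sigma\,\xi_i^s,\qquad\sigma>0,
\end{equation}
where $F_i^s$ may depend on the history of the whole lattice. A model of range $R$ has the same form and the same initial law, with a local mean $\hat F_i^s$ and a noise level $\hat\sigma$. Its one-step error is $e_s^2=\E(F_i^s-\hat F_i^s)^2$, evaluated along the {\em true} runs. The expected relative entropy between the two single-site updates is
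\begin{equation}
\delta_s=\frac12\Bigl[\ln\frac{\hat\sigma^2}{\sigma^2}+\frac{\sigma^2+e_s^2}{\hat\sigma^2}-1\Bigr].
\end{equation}
For $\hat\sigma\ge\sigma$ it obeys
\begin{equation}
\label{eq:delta}
\delta_s\le(\hat\sigma^2-\sigma^2+e_s^2)/2\sigma^2 .
\end{equation}

\begin{theorem}
\label{thm:cone}
Let $P$ and $\hat P$ be the true and model laws of the field in a box $B$ of side $b$, jointly at all steps up to $K$. On any lattice, their total variation distance satisfies
\begin{equation}
\label{eq:cone}
\TV(P,\hat P)\le(b+2RK)\Bigl(\frac12\sum_{s=0}^{K-1}\delta_s\Bigr)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $B_s$ be $B$ enlarged by $R(K-s)$ in each direction. Let $Y^s$ be the restriction of $X^s$ to $B_s$, with $Y^0$ also including $X^{-1}$ on $B_0$. For $i\in B_{s+1}$, the mean $\hat F_i^s$ is a function of $Y^0,\dots,Y^s$. In the model, the law of $Y^{s+1}$ given these variables is therefore a product of Gaussians with means $\hat F_i^s$.

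In the true process, the same conditional law is an average, over the unobserved history, of products of Gaussians with means $F_i^s$. Relative entropy is convex and is additive over products. The expected relative entropy of the true conditional law with respect to that of the model is thus at most $|B_{s+1}|\,\delta_s$. By the chain rule, the relative entropy of $(Y^0,\dots,Y^K)$ is at most $(b+2RK)^2\sum_s\delta_s$. Restricting to $B$ and using Pinsker's inequality gives Eq.~(\ref{eq:cone}).
\end{proof}

Path-space relative entropy is an established tool for model error~\cite{dupuis16,katsoulakis17}, and related localized entropy estimates appear in Refs.~\cite{marcovici26,video26}. The useful feature of Eq.~(\ref{eq:cone}) is that it requires no stability of either dynamics. For $\hat\sigma=\sigma$ and $e_s\le e$, the statistics remain accurate for a number of steps of order $(\sigma/Re)^{2/3}$, instead of the $\ln(1/e)$ allowed by a Gronwall estimate. The bound applies equally to any ML force field of finite range used with such an update.

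We will also use the following consequence of the proof. If the initial data are independent and identically distributed over sites, then $\hat P$ is the same on all lattices with $\ell\ge b+2RK$, since it is generated by the same rule inside $B_0$.

\section{ESN for time-dependent Ginzburg-Landau equation}
\label{sec:TDGL}

As a first application, consider the cell dynamics~\cite{oono88} of a non-conserved Ising order with thermal noise,
\begin{equation}
F_i^s=D\bigl[\langle\!\langle X_i^s\rangle\!\rangle-X_i^s\bigr]+A\tanh X_i^s ,
\end{equation}
where $\langle\!\langle\cdot\rangle\!\rangle$ is the average over nearest neighbors. For $0<D<1/2$ and independent Gaussian initial data, the fourth moments remain bounded. If the reservoir consists of $X_i$, $\langle\!\langle X_i\rangle\!\rangle$ and $\tanh X_i$, some readout is exact. Lemma~\ref{lem:ridge} then bounds $\hat\sigma^2-\sigma^2$ and the time average of $e_s^2$ by $O(N_{\rm run}^{-1/2})$, at a fixed confidence. For $b\le K$, Theorem~\ref{thm:cone} shows that $O(K^6/\varepsilon^4)$ runs on a lattice of side $3K$ give accuracy $\varepsilon$ on all larger lattices.

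The power of $K$ in Theorem~\ref{thm:cone} cannot be lowered in general. Take $\sigma=\hat\sigma=1$, zero initial data, $\ell>2K$ and $h^2=32\ln K$. Let $F_i^s=h$ if $X^s$ exceeds $h/2$ somewhere in the $3\times3$ block around $i$, and $F_i^s=0$ otherwise. Let the model differ only in that it also returns $h$ when $X_i^s\in I$, where $I=(0,x_K]$ has standard normal probability $K^{-3}$. For large $K$ we have $\delta_s\le16K^{-3}\ln K$.

With probability tending to one, all $O(K^3)$ noise variables that can affect $X_0^K$ are smaller than $h/2$ in magnitude. The true field at the origin then stays below $h/2$. With probability bounded away from zero, one of the variables $\xi_j^s$ with $s\le K/2$ and $|j|_\infty\le K/4$ falls in $I$. In the model this nucleates a domain, which grows by one site per step and covers the origin. The distance is therefore of order one, while Eq.~(\ref{eq:cone}) gives $O(\sqrt{\ln K})$.

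The noise is also essential. The map $x\mapsto2x \bmod 1$ preserves the uniform distribution. Rounding its output down to a multiple of $2^{-n}$ is an exponentially small error, yet it sends every orbit to zero within $n+1$ steps.

\section{ESN for CDW dynamics of semiclassical Holstein model}
\label{sec:cdw}

\subsection{Holstein model: a brief review}

The Holstein model~\cite{holstein59} couples spinless electrons to classical distortions $Q_i$. We take $\ell$ even. In the adiabatic approximation the electrons are in equilibrium at temperature $T>0$ with the one-particle Hamiltonian $H(Q)=-t_{\rm nn}\mathbb A-g\,{\rm diag}(Q)$, where $\mathbb A$ is the adjacency matrix. The deviation of the density from half filling is
\begin{equation}
\rho_i(Q)=n_i-\tfrac12=-\tfrac12\bigl[\tanh(H(Q)/2T)\bigr]_{ii}.
\end{equation}
The chemical potential is set to zero here, and fixed electron number is treated in Sec.~\ref{sec:growth}. The local CDW order is
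\begin{equation}
\label{eq:phi}
\phi_i=e^{i(\pi,\pi)\cdot\mathbf r_i}\Bigl(\rho_i-\frac14{\sum_j}'\rho_j\Bigr),
\end{equation}
where the primed sum runs over nearest neighbors.

The distortions obey the Langevin equation
\begin{equation}
m\ddot Q_i+\gamma\dot Q_i=-kQ_i-\kappa{\sum_j}'Q_j+g\rho_i+\text{noise}.
\end{equation}
By the exact dynamics we mean its Verlet discretization~\cite{bbk84}, with $\rho$ computed by exact diagonalization. Central differences with step $\Delta t$ give Eq.~(\ref{eq:true}) with $X=Q$ and
\begin{equation}
\label{eq:chain}
F_i^s=c_0Q_i^s+c_1{\sum_j}'Q_j^s+c_2Q_i^{s-1}+c_3\,\rho_i(Q^s).
\end{equation}
With $d_\pm=m/\Delta t^2\pm\gamma/2\Delta t$, the coefficients are $c_0=(2m/\Delta t^2-k)/d_+$, $c_1=-\kappa/d_+$, $c_2=-d_-/d_+$ and $c_3=g/d_+$, and $\sigma^2=2\gamma T/(d_+^2\Delta t)$.

We assume that $t_{\rm nn},g,m,\gamma>0$ and that the bare lattice is stable: $k>4|\kappa|$ and $(k+4|\kappa|)\Delta t^2<4m$. A quench starts from independent, identically distributed centered Gaussian pairs $(Q_i^{-1},Q_i^0)$, with ${\rm Var}\,Q_i^0=v_0>0$. Below, $C$ denotes constants that depend only on these fixed parameters.

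\begin{lemma}
\label{lem:moments}
There are constants $v,v'$, independent of $s$ and $\ell$, such that each of $Q^s$ and $F^s$ is the sum of a centered Gaussian vector with covariance at most $v\mathbb I$ and a vector with entries bounded by $v'$.
\end{lemma}

\begin{proof}
Treat $\rho$ in Eq.~(\ref{eq:chain}) as a source. The Fourier mode $\mathbf q$ has the characteristic polynomial $d_+x^2-(2m/\Delta t^2-k_{\mathbf q})x+d_-$, where $k_{\mathbf q}=k+2\kappa(\cos q_x+\cos q_y)$. Its values at $x=\pm1$ are $k_{\mathbf q}>0$ and $4m/\Delta t^2-k_{\mathbf q}>0$, and $|d_-|<d_+$. Both roots thus lie inside the unit circle. By compactness of the Brillouin zone, the $n$-step propagator has operator norm at most $Ce^{-n/C}$. This bounds the covariance of the response to the initial data and the noise.

The response to a point source after $n$ steps occupies at most $(2n+1)^2$ sites, so its $\ell^1$ norm is at most $C(2n+1)e^{-n/C}$. This is summable and $|\rho_i|\le1/2$, so the response to $\rho$ is bounded. The same split applies to $F^s$ by Eq.~(\ref{eq:chain}).
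\end{proof}

\subsection{ESN model for CDW coarsening}
\label{sec:model}

In Ref.~\cite{dinh24}, the point group $D_4$ is enforced by giving equal input weights to sites at equal distance from the center. The reservoir then sees only the sum of the field over each such shell. For the distortion field, this loses necessary information.

\begin{proposition}
\label{prop:floor}
Fix $\ell\ge4$ and $s\ge1$. There is a positive lower bound on $e_s$ that holds for all predictors depending only on the present and past shell sums of $Q$.
\end{proposition}

\begin{proof}
Let $\mathbf d$ equal $+1$ and $-1$ on two opposite neighbors of site $0$, and zero elsewhere. Condition on all randomness up to step $s$ except the component of $\xi^{s-1}$ along $\mathbf d$. This component changes neither the shell sums nor the linear terms of $F_0^s$. Hence $e_s^2$ is at least $c_3^2$ times the mean conditional variance of $\rho_0$. Since $Q^s$ has a positive density, this variance vanishes only if $\mathbf d\cdot\nabla\rho_0\equiv0$.

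Suppose that it does, and take $Q=x\mathbf d$ away from the origin and $Q_0=y$. Then $n_0$ is the same at $x=0$ and in the limit $x\to\infty$, which deletes two neighbors. In either case let $|\chi\rangle$ be the sum of the $\nu$ remaining neighbor orbitals, and let $H'$ be the hopping matrix without site $0$. Perturbation theory at large $y$ gives
\begin{equation}
1-n_0=\frac{t_{\rm nn}^2}{2g^2y^2}\,\langle\chi|1+\tanh\frac{H'}{2T}|\chi\rangle+o(y^{-2}).
\end{equation}
The odd function of $H'$ contributes nothing, because $|\chi\rangle$ lies on one sublattice. The leading term is thus proportional to $\nu$, which is $4$ in one case and $2$ in the other. This is a contradiction.
\end{proof}

We therefore wire the neurons differently and impose the symmetry by group averaging. For each of $N_{\rm res}$ neurons, draw independently:
\begin{enumerate}
\item a length $n$, uniform in $\{0,\dots,R\}$;
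\item a simple random walk $x_0=0,x_1,\dots,x_n$;
\item weights $\tau_0,\dots,\tau_n$ with density $e^{-|\tau_j|}/2$.
\end{enumerate}
The output of this neuron at site $i$ is
\begin{equation}
\label{eq:neuron}
\mathcal S(Q)=\frac18\sum_{G\in D_4}\sin\Bigl(\sum_{j=0}^n\tau_j\,Q_{i+Gx_j}\Bigr).
\end{equation}
The state $\mathbf u_i^s$ consists of these outputs divided by $\sqrt{N_{\rm res}}$, together with the linear neurons $Q_i^s$, ${\sum}'_jQ_j^s$ and $Q_i^{s-1}$. The resulting update respects translations, $D_4$ and the particle-hole symmetry $Q\to-Q$ exactly.

The only recurrent link needed is the one-step delay, as in next-generation reservoir computing~\cite{gauthier21}, so the echo state property is automatic. A second readout is fitted by the same ridge regression to the recorded densities $\rho_i$. Its output $\hat\rho_i$ is clipped to $[-\frac12,\frac12]$ and defines $\hat\phi_i$ through Eq.~(\ref{eq:phi}).

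Sinusoidal random features are classical~\cite{barron93,rahimi07}. The reason for attaching them to walks is that the electron density has exactly this structure. Part (i) below is a form of nearsightedness~\cite{kohn96,thomas21} that holds for unbounded $Q$. Part (ii) makes it learnable.

\begin{lemma}
\label{lem:walk}
There are constants $a,a'>0$ and odd functions $f_R$, $R\ge1$, with the following properties on every lattice with $\ell>2R$.

(i) $|\rho_0(Q)-f_R(Q)|\le Ce^{-aR}$ for all $Q$. The function $f_R$ does not depend on $\ell$. It is a sum of terms that each involve only the sites of one walk of at most $R$ steps from the origin.

(ii) There is a function $\mathcal A$ of the wiring, with $|\mathcal A|\le e^{a'R}$, such that the wiring average of $\mathcal A\,\mathcal S(Q)$ differs from $f_R(Q)$ by at most $Ce^{-aR}$ in root mean square, for any random $Q$ with $\max_j\E Q_j^2\le C$.
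\end{lemma}

\begin{proof}
The identity $\tanh(E/2T)=2T\int_0^\infty d\theta\,\sin(E\theta)/\sinh(\pi T\theta)$ gives
\begin{equation}
\label{eq:fourier}
\rho_0=T\int_0^\infty d\theta\,\frac{{\rm Im}\,\langle0|e^{-i\theta H}|0\rangle}{\sinh(\pi T\theta)} .
\end{equation}
The Dyson series in the hopping reads
\begin{equation}
\langle0|e^{-i\theta H}|0\rangle=\sum_n(it_{\rm nn})^n\sum_{x}\int e^{ig\sum_j\theta_jQ_{x_j}} .
\end{equation}
Here $x$ runs over closed walks of $n$ steps, so that $n$ is even. The integral is over $\theta_1,\dots,\theta_n$, with all $\theta_j\ge0$ and $\theta_0+\dots+\theta_n=\theta$. The $n$th term is bounded by $(4t_{\rm nn}\theta)^n/n!$.

Define $f_R$ by keeping $n\le R$ and $\theta\le\Theta=R/(4e^2t_{\rm nn})$. The range $\theta>\Theta$ contributes at most $\pi^{-1}\ln\coth(\pi T\Theta/2)$ to Eq.~(\ref{eq:fourier}). For $\theta\le\Theta$ and $n>R$,
\begin{equation}
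\frac{(4t_{\rm nn}\theta)^n}{n!}\le\Bigl(\frac{4et_{\rm nn}\theta}{n}\Bigr)^n\le\frac{\theta}{\Theta}\,e^{-n}.
\end{equation}
Since $T/\sinh(\pi T\theta)\le1/\pi\theta$, these terms contribute at most $e^{-R}/\pi$. The retained walks do not wind around the lattice. This proves (i), with $a=\min\{1,\pi T/(4e^2t_{\rm nn})\}$.

For (ii), put $\tau_j=g\theta_j$ and $|\tau|=\sum_j\tau_j$. Then
\begin{align}
\label{eq:fR}
f_R={}&\sum_{n\le R,\ {\rm even}}(-1)^{n/2}\Bigl(\frac{t_{\rm nn}}{g}\Bigr)^n\sum_x\nonumber\\
&\times\int d^{n+1}\tau\,\frac{T\sin(\sum_j\tau_jQ_{x_j})}{g\sinh(\pi T|\tau|/g)},
\end{align}
where $\tau_j\ge0$ and $|\tau|\le g\Theta$. The integrand is bounded by $\pi^{-1}\max_j|Q_{x_j}|$. Remove the region $|\tau|<e^{-aR}$, whose volume is at most $e^{-aR}/(n+1)!$. In root mean square, this changes $f_R$ by at most $Ce^{-aR}\sum_n(4t_{\rm nn}/g)^n/n!$.

The sum over closed walks is $D_4$ invariant, so the sine may be replaced by $\mathcal S$. Let $\mathcal A$ be the remaining weight in Eq.~(\ref{eq:fR}) divided by the wiring density $4^{-n}2^{-n-1}e^{-|\tau|}/(R+1)$, and let $\mathcal A=0$ outside the remaining domain. Then
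\begin{equation}
|\mathcal A|\le2(R+1)\Bigl(\frac{8t_{\rm nn}}{g}\Bigr)^ne^{g\Theta+aR}\le e^{a'R}
\end{equation}
for a constant $a'$ that can be chosen independent of $T$.
\end{proof}

For a failure probability $p$, we now choose
\begin{equation}
\label{eq:sizes}
\eta=e^{-2(a+a')R},\quad N_{\rm res}=\lceil\eta^{-1}\rceil,\quad N_{\rm run}=\Bigl\lceil\frac{C}{p\eta^2}\Bigr\rceil .
\end{equation}

\begin{lemma}
\label{lem:train}
Train on quenches of any duration on a lattice with $\ell>2R$, and let $\Delta=Ce^{-2aR}/p$. With probability at least $1-3p$ over the wiring and the data, $\sigma^2\le\hat\sigma^2\le\sigma^2+\Delta$, and the mean squared errors of $\hat F$ and $\hat\rho$ under the training law, averaged over steps, are at most $\Delta$.
\end{lemma}

\begin{proof}
Let $\mathbf w^*$ have the weights $c_0,c_1,c_2$ on the linear neurons and $c_3\mathcal A/\sqrt{N_{\rm res}}$ on each sine neuron. Then $|\mathbf w^*|^2\le Ce^{2a'R}$. The sine part of $\mathbf w^*\cdot\mathbf u$ is a mean of $N_{\rm res}$ independent samples of $c_3\mathcal A\mathcal S$. By Lemmas~\ref{lem:moments} and~\ref{lem:walk}, the mean squared error of $\mathbf w^*$, averaged over wirings, is at most $Ce^{-2aR}+Ce^{2a'R}/N_{\rm res}\le Ce^{-2aR}$. Markov's inequality bounds it by $Ce^{-2aR}/p$ with probability $1-p$.

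The loss $\mathcal E(\mathbf w)$ equals $\sigma^2$ plus the mean squared error of $\mathbf w$, and $m_4\le C$ by Lemma~\ref{lem:moments}. Lemma~\ref{lem:ridge} now gives the claims for $\hat\sigma$ and $\hat F$. For the density, apply it with the weights $\mathcal A/\sqrt{N_{\rm res}}$ and no linear part. Clipping can only reduce the error.
\end{proof}

We can now state what is meant by reproducing the statistics. Fix a box $B$ of side $b$, a horizon $K$ and $0<\varepsilon<1/2$. We call a trained network {\em $\varepsilon$-faithful} on a lattice if its quench and the exact quench can be coupled so that, with probability at least $1-\varepsilon$,
\begin{equation}
\label{eq:faithful}
\hat Q_i^s=Q_i^s,\qquad|\hat\phi_i^s-\phi_i^s|\le\varepsilon
\end{equation}
for all $i\in B$ and $0\le s<K$. This is a statement about joint distributions. It does not say that two runs with the same noise stay close.

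\begin{theorem}
\label{thm:quench}
Take $R=\lceil C\ln(Kb/\varepsilon)\rceil$ with $C$ large enough, and the sizes in Eq.~(\ref{eq:sizes}) with $p=\varepsilon/3$. Train on quenches of $K$ steps on a lattice of even side $\ell_0\ge b+2R(K+1)+2$. With probability at least $1-\varepsilon$, the trained network is $\varepsilon$-faithful on every lattice with $\ell\ge\ell_0$.
\end{theorem}

\begin{proof}
Let $B^+$ be $B$ enlarged by $R+1$, and consider laws of $Q$ in $B^+$ up to step $K$. Write $P_\ell$ for the exact law, $\hat P$ for that of the network, and $P^R$ for that of Eq.~(\ref{eq:chain}) with $\rho$ replaced by $f_R$. The last two are the same for all $\ell\ge\ell_0$. Put $V=(b+2R+2+2RK)\sqrt K$.

Theorem~\ref{thm:cone}, Eq.~(\ref{eq:delta}) and Lemma~\ref{lem:train} give $\TV(P_{\ell_0},\hat P)\le CV\sqrt\Delta$. Theorem~\ref{thm:cone} and Lemma~\ref{lem:walk}(i) give
\begin{equation}
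\label{eq:trunc}
\TV(P_\ell,P^R)\le CVe^{-aR}
\end{equation}
for each $\ell\ge\ell_0$. Passing from $P_\ell$ through $P^R$ and $P_{\ell_0}$ to $\hat P$, we obtain $\TV(P_\ell,\hat P)\le CV\sqrt\Delta$.

It remains to control the densities in $B$ and on its neighbors. We may assume that $|\rho-f_R|\le\varepsilon/8$. On the training lattice, Markov's inequality shows that $|\hat\rho-\rho|\le\varepsilon/4$ at all these sites and steps, except with probability $16(b+2)^2K\Delta/\varepsilon^2$. This implies $|\hat\rho-f_R|\le3\varepsilon/8$, an event determined by $Q$ in $B^+$. By Eq.~(\ref{eq:trunc}), its probability on the large lattice differs by at most $CVe^{-aR}$. On this event $|\hat\rho-\rho|\le\varepsilon/2$, and hence $|\hat\phi-\phi|\le\varepsilon$.

Finally, couple $P_\ell$ and $\hat P$ maximally. The total probability of failure is at most $e^{-aR}$ times a polynomial in $K,b,R$ and $1/\varepsilon$. This is below $\varepsilon$ for the stated $R$.
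\end{proof}

By Eq.~(\ref{eq:sizes}), $N_{\rm res}$ and $N_{\rm run}$ are polynomial in $Kb/\varepsilon$, and so is the cost of training on the smallest admissible lattice. The cost of a prediction step is linear in $N$. The theorem remains true if further recurrent neurons of range $R$ are appended, with joint norm at most one, since $\mathbf w^*$ can give them zero weight. The reservoir of Ref.~\cite{dinh24} may thus be kept as a subnetwork.

\subsection{Transfer from lattices of logarithmic size}
\label{sec:log}

The training lattice of Theorem~\ref{thm:quench} grows with the horizon and already displays the domains to be predicted. We now remove this requirement. We train on a {\em single} step from random states in which all $Q_i^{-1}$ and $Q_i^0$ are independent centered Gaussians of variance
\begin{equation}
\sigma_0^2=\sigma^2+4v ,
\end{equation}
where $v$ is the constant of Lemma~\ref{lem:moments} for the quench to be predicted.

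The difficulty is that an ordered neighborhood is exponentially unlikely under this law, with an exponent proportional to its area. A good fit to the training data need not be good on domains. We handle this by limiting the number of sites that interact in any one term.

Let $\E_j$ denote the average over $Q_j$ under the training law. A function $\Phi(Q)$ has the orthogonal Efron-Stein decomposition~\cite{odonnell14}
\begin{equation}
\Phi=\sum_S\Phi_S,\qquad\Phi_S=\prod_{j\in S}(1-\E_j)\prod_{j\notin S}\E_j\,\Phi ,
\end{equation}
where $\Phi_S$ depends only on the sites in $S$. A sharp cutoff in $|S|$ need not be accurate, as is known for the related vacuum cluster expansion~\cite{thomas21}. We use instead a weighted sum
\begin{equation}
\Phi^{[M]}=\sum_S\lambda_{|S|}\Phi_S .
\end{equation}
The weights come from the analytic continuation method of Barvinok~\cite{barvinok16}, which has also been applied to cluster expansions of quantum dynamics~\cite{wild23}.

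\begin{lemma}
\label{lem:resum}
There is $r>1$ such that, for every large $M$, one can choose $\lambda_n\in[0,1]$ with $\lambda_0=\lambda_1=1$ and $\lambda_n=0$ for $n>M$, and with
\begin{equation}
|f_R^{[M]}(Q)-f_R(Q)|\le Cr^{-M}
\end{equation}
for all $R$ and $Q$. The weights depend only on $a$ and $M$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open ellipse with foci $0$ and $1$ whose semi-axes sum to $e^{a/2}/2$. For $y>0$, the function $-y\ln[1-(1-e^{-1/y})\omega]$ fixes $0$ and $1$ and has nonnegative Taylor coefficients. On $|\omega|\le1$, its real part lies in $[-y\ln2,1]$ and its imaginary part is at most $\pi y/2$ in magnitude. For small $y$ it therefore maps the closed unit disk into $\Omega$. Its series converges uniformly on that disk. Let $\psi$ be a long partial sum, normalized so that $\psi(1)=1$. Then $\psi$ maps a disk $|\omega|\le r$ with $r>1$ into $\Omega$.

Define $\lambda_n$ as the sum of the coefficients of $\omega^0,\dots,\omega^M$ in $\psi(\omega)^n$. For $M\ge\deg\psi$, these weights have the listed properties.

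Now let $\Phi$ be bounded, with $\Phi_S=0$ for $|S|>n$, and put $U(z)=\sum_Sz^{|S|}\Phi_S(Q)$. For $0\le z\le1$, this is the average of $\Phi$ when each $Q_j$ is independently redrawn with probability $1-z$. Hence $|U|\le\sup|\Phi|$ on $[0,1]$. Bernstein's growth inequality for polynomials of degree $n$ gives $|U|\le e^{an/2}\sup|\Phi|$ on $\Omega$.

The value of $U(\psi(\omega))$ at $\omega=1$ is $\Phi(Q)$, and the value of its Taylor polynomial of degree $M$ is $\Phi^{[M]}(Q)$. Cauchy's estimate on $|\omega|=r$ yields
\begin{equation}
|\Phi^{[M]}-\Phi|\le\frac{e^{an/2}\,r^{-M}}{r-1}\,\sup|\Phi| .
\end{equation}
Apply this to $f_1$ and to each difference $f_n-f_{n-1}$ with $2\le n\le R$. By Lemma~\ref{lem:walk}(i), this difference is bounded by $Ce^{-an}$, and its components involve at most $n+1$ sites. The errors are bounded by $Ce^{-an/2}r^{-M}$ and sum to $Cr^{-M}$.
\end{proof}

The resummation is applied to each neuron after training, with both readouts and $\hat\sigma$ unchanged. The linear neurons are not affected. After merging repeated sites of a walk, $\sin(\sum_j\tau_jQ_j)$ becomes
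\begin{equation}
{\rm Im}\sum_n\lambda_n\,[z^n]\prod_j\bigl[\beta_j+z\,(e^{i\tau_jQ_j}-\beta_j)\bigr],
\end{equation}
where $\beta_j=e^{-\sigma_0^2\tau_j^2/2}$ and $[z^n]$ extracts a coefficient. This takes $O(R^2)$ operations and preserves all the symmetries.

\begin{theorem}
\label{thm:log}
Take $M=\lceil C\ln(Kb/\varepsilon)\rceil$ and $R=\lceil C'M\rceil$ with $C,C'$ large enough, and the sizes in Eq.~(\ref{eq:sizes}) with $p=\varepsilon/3$. Train on single steps as above on a lattice of side $\ell_0=2R+2$, and resum the neurons. With probability at least $1-\varepsilon$, the resulting network is $\varepsilon$-faithful on every lattice with $\ell\ge\ell_0$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_{\rm tr}$ for the root mean square under the training law, and $\|\cdot\|_s$ for that at step $s$ of the exact quench on a lattice with $\ell\ge\ell_0$.

We first compare the two laws on a set $S$ of $n$ sites. For $s\ge1$, the restriction of $Q^s$ to $S$ is $\mathbf F+\sigma\bm\xi$, where $\mathbf F$ is the restriction of $F^{s-1}$. Maximizing a ratio of Gaussians, its density divided by the training density is at most
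\begin{equation}
\Bigl(\frac{\sigma_0}{\sigma}\Bigr)^n\E\exp\frac{|\mathbf F|^2}{2(\sigma_0^2-\sigma^2)}
\le\Bigl(\frac{\sqrt2\,\sigma_0}{\sigma}\,e^{v'^2/4v}\Bigr)^n .
\end{equation}
Here Lemma~\ref{lem:moments} gives $|\mathbf F|^2\le2|\mathbf G|^2+2nv'^2$ with $\mathbf G$ Gaussian, and $\E e^{|\mathbf G|^2/4v}\le2^{n/2}$. At $s=0$ the ratio is at most $(\sigma_0^2/v_0)^{n/2}$, because $v_0\le v$. There is thus a constant $\Gamma\ge1$ such that
\begin{equation}
\label{eq:shift}
\|\Phi_S\|_s\le\Gamma^{|S|}\,\|\Phi_S\|_{\rm tr}
\end{equation}
for all $s$ and $\ell$.

Next let $F_R$ be the mean in Eq.~(\ref{eq:chain}) with $\rho$ replaced by $f_R$. Consider the residual $\hat{\mathbf w}\cdot\mathbf u-F_R$ before resummation. By Lemmas~\ref{lem:walk} and~\ref{lem:train}, its training norm is at most $C\sqrt\Delta$. It is the orthogonal sum of a multiple of the delayed input and a function $\Phi$ of the present distortions. The delayed term has norm at most $C\sqrt\Delta$ at every step, by Lemma~\ref{lem:moments}.

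A component $\Phi_S$ vanishes unless $S$ lies on one walk of at most $R$ steps from the origin. Order the $n$ sites of such a set by first visit. Starting from the origin, their successive displacements have $2n$ integer coordinates, whose absolute values sum to at most $R$. The number of such sequences is at most
\begin{equation}
e^{aR}\Bigl(\sum_{j\in\mathbb Z}e^{-a|j|}\Bigr)^{2n}=e^{aR}\coth^{2n}(a/2).
\end{equation}
Only $n\le M$ survives the resummation. Equation~(\ref{eq:shift}), the Cauchy-Schwarz inequality and orthogonality then give
\begin{equation}
\|\Phi^{[M]}\|_s\le C\sqrt{M+1}\,\bigl[\Gamma\coth(a/2)\bigr]^Me^{aR/2}\sqrt\Delta .
\end{equation}
Since $\sqrt\Delta\le Ce^{-aR}/\sqrt\varepsilon$, a large enough $C'$ makes both this bound and $\sqrt\Delta$ at most $Cr^{-M}/\sqrt\varepsilon$.

Finally, $F_R^{[M]}$ differs from the exact mean by at most $Cr^{-M}+Ce^{-aR}$, by Lemmas~\ref{lem:walk} and~\ref{lem:resum}. The resummed network therefore satisfies
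\begin{equation}
\label{eq:uniform}
e_s\le Cr^{-M}/\sqrt\varepsilon
\end{equation}
at all steps and on all lattices with $\ell\ge\ell_0$. The same argument gives this bound for $\|\hat\rho-\rho\|_s$.

Apply Theorem~\ref{thm:cone} to $B$ enlarged by $R+1$, directly on the target lattice, and apply Markov's inequality to the densities. Under a maximal coupling, Eq.~(\ref{eq:faithful}) fails with probability at most $r^{-M}$ times a polynomial in $K,b,M$ and $1/\varepsilon$. This is below $\varepsilon$ for the stated $M$.
\end{proof}

The resources are again polynomial in $Kb/\varepsilon$. The box in which the statistics are correct can now be exponentially larger than the training lattice. The network is also model-free in a definite sense: its design requires only bounds on the constants in Lemmas~\ref{lem:moments} and~\ref{lem:walk} and on the update coefficients. Both theorems hold for any force that satisfies those two lemmas.

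\subsection{Anomalous coarsening of CDW domains}
\label{sec:growth}

The simulations of Ref.~\cite{dinh24} were performed at fixed filling. In that case the chemical potential is adjusted at each step, and $\rho$ is replaced by $\rho^{\rm c}(Q)=\rho(Q+y\mathbf 1)$, with $y$ chosen so that $\sum_i\rho_i^{\rm c}=0$. This force is not local. Nevertheless, a local network also describes it on large lattices.

\begin{proposition}
\label{prop:canonical}
Fix $K$, $b$ and $\varepsilon$. For all sufficiently large $\ell$, the quench at fixed half filling and the quench at zero chemical potential can be coupled so that Eq.~(\ref{eq:faithful}) holds between them with probability at least $1-\varepsilon$.
\end{proposition}

\begin{proof}
In the eigenbasis of $H$, the Jacobian $J=\partial\rho/\partial Q$ has the quadratic form
\begin{equation}
\mathbf v^{\rm t}J\mathbf v=g\sum_{\alpha\beta}|\langle\alpha|{\rm diag}(\mathbf v)|\beta\rangle|^2\,
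\frac{n_{\rm F}(E_\alpha)-n_{\rm F}(E_\beta)}{E_\beta-E_\alpha},
\end{equation}
where $n_{\rm F}$ is the Fermi function. Thus $J$ is symmetric and $0<J\le g/4T$. The Jacobian of $\rho^{\rm c}$ is $J-J\mathbf 1\mathbf 1^{\rm t}J/(\mathbf 1^{\rm t}J\mathbf 1)$, which lies between $0$ and $J$. Both maps are therefore Lipschitz with constant $g/4T$. Each $\rho_i$ also increases with $y$, so all the differences $\rho_i^{\rm c}-\rho_i$ have one sign. With $\bar\rho=N^{-1}\sum_i\rho_i$,
\begin{equation}
\label{eq:imbalance}
\frac1N\sum_i(\rho_i^{\rm c}-\rho_i)^2\le\frac1N\sum_i|\rho_i^{\rm c}-\rho_i|=|\bar\rho| .
\end{equation}

Let $Q^R$ follow the truncated dynamics used in Eq.~(\ref{eq:trunc}). The values of $f_R$ along it are bounded and have zero mean, because $f_R$ is odd. Up to step $K$, they are independent beyond distance $2R(K+1)$. Hence
\begin{equation}
\E|\bar\rho(Q^{R,s})|\le\zeta\equiv C\bigl[e^{-aR}+R(K+1)/\ell\bigr].
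\end{equation}
Drive $Q^R$ and the fixed-filling field $Q^{\rm c}$ with the same noise and initial data. By Eq.~(\ref{eq:imbalance}) and the Lipschitz bound, their root mean square difference per site grows in each step by at most a factor $C$ and an added term $C\sqrt\zeta$. It follows that $\E|\bar\rho(Q^{{\rm c},s})|\le C^K\sqrt\zeta$ for $\zeta\le1$. Taking $\ell\to\infty$ and then $R\to\infty$ shows that $\E|\bar\rho(Q^{{\rm c},s})|\to0$.

Now apply Theorem~\ref{thm:cone} with $Q^{\rm c}$ as the true process and $Q^R$ as the model. By Eq.~(\ref{eq:imbalance}), the mean square of $\rho^{\rm c}_i-f_R$ is at most $Ce^{-2aR}+o(1)$ as $\ell\to\infty$. Both quenches are therefore close to $Q^R$ in total variation in $B^+$, and both densities are close in probability to the same local function $f_R$. Choosing $R$ large and then $\ell$ large proves the claim.
\end{proof}

The networks of Theorems~\ref{thm:quench} and~\ref{thm:log} are thus $2\varepsilon$-faithful to the fixed-filling dynamics on sufficiently large lattices. The slow growth of CDW domains has been attributed to electron-number conservation~\cite{rayat26}; see also Ref.~\cite{bora26}. Proposition~\ref{prop:canonical} shows that, for these symmetric quenches, the global constraint does not affect local statistics when $\ell\to\infty$ is taken first. The size required by our proof is exponential in $K$, so the constraint may still matter on the lattices that are simulated.

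We turn to the growth law. Since $|\phi|,|\hat\phi|\le1$, an $\varepsilon$-faithful network reproduces every correlation $\langle\phi_i^s\phi_j^{s'}\rangle$ in the box to within $4\varepsilon$. The mean of $\phi$ vanishes by symmetry. Following Ref.~\cite{dinh24}, define the domain size by
\begin{equation}
L=\frac{\sum_{\mathbf r}|\mathbf r|\,\langle\phi_0\phi_{\mathbf r}\rangle}{\sum_{\mathbf r}\langle\phi_0\phi_{\mathbf r}\rangle},
\end{equation}
with the sums taken over a box $B$ centered at the origin. Each sum has error at most $4\varepsilon b^3$. Suppose that the network gives values of at least $V_0\ge8\varepsilon b^3$ for both sums at two times $t_1<t_2<K\Delta t$. Then $|\ln(L/\hat L)|\le16\varepsilon b^3/V_0$ at these times. The effective exponent $\alpha=\ln[L(t_2)/L(t_1)]/\ln(t_2/t_1)$ satisfies
\begin{equation}
|\hat\alpha-\alpha|\le\frac{32\,\varepsilon\,b^3}{V_0\ln(t_2/t_1)} .
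\end{equation}
At polynomial cost, an exponent measured with the network is therefore an exponent of the Holstein dynamics over the same time window, and not an artifact of learning.

\section{Conclusion and Outlook}
\label{sec:conclusion}

We have constructed a local ESN whose transferability and long-time statistics can be proved for the semiclassical Holstein model. Wiring along random walks represents the electron density with polynomially many neurons. Noise matched to the training residual converts one-step accuracy into a bound that grows only polynomially with time. A resummation of the neurons then allows the network to be trained on disordered states of a lattice of logarithmic size.

The guarantees have clear limits. The polynomial degree obtained in Theorem~\ref{thm:quench} is of order $1/T$ at low temperature, and that in Theorem~\ref{thm:log} is much larger. Neither gives practical network sizes at the temperature $T=0.001$ of Ref.~\cite{dinh24}. We do not certify the network used there or determine whether its exponent $0.375$ is asymptotic. The training data are assumed to be generated at fixed chemical potential.

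Our results concern learning from data. When the Hamiltonian is known, direct polynomial expansion of the density is cheaper than the networks analyzed here. Theorem~\ref{thm:cone}, on the other hand, has explicit constants and can be applied to a finite-range force field once its one-step error along exact runs is known.

The main open problem is to treat networks that see only $\phi$ and take long time steps~\cite{dinh24,rayat26}. The unpredictable part of such an update is correlated between sites, so the independent noise of Eq.~(\ref{eq:closed}) is no longer adequate. A reservoir that also learns these correlations would be the natural candidate for extending the present guarantees to experimental images of CDW order.

\begin{thebibliography}{99}

\bibitem{jaeger01} H. Jaeger, The ``echo state'' approach to analysing and training recurrent neural networks, GMD Report 148 (2001).

\bibitem{lukosevicius09} M. Luko\v{s}evi\v{c}ius and H. Jaeger, Comput. Sci. Rev. {\bf 3}, 127 (2009).

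\bibitem{pathak18} J. Pathak, B. Hunt, M. Girvan, Z. Lu, and E. Ott, Phys. Rev. Lett. {\bf 120}, 024102 (2018).

\bibitem{chauhan23} S. Chauhan {\em et al.}, Machine learning based prediction of phase ordering dynamics, Chaos {\bf 33}, 061103 (2023).

\bibitem{dinh24} C. Dinh, Y. Fan, and G.-W. Chern, Echo state network for coarsening dynamics of charge density waves, arXiv:2412.11982.

\bibitem{bray94} A. J. Bray, Adv. Phys. {\bf 43}, 357 (1994).

\bibitem{cheng23} C. Cheng, S. Zhang, and G.-W. Chern, Machine learning for phase ordering dynamics of charge density waves, arXiv:2303.03493.

\bibitem{fan26a} Y. Fan and G.-W. Chern, Point-group equivariant neural networks for local dynamics in lattice systems, arXiv:2601.04104.

\bibitem{fan26b} Y. Fan and G.-W. Chern, Graph neural network force fields for adiabatic dynamics of lattice Hamiltonians, arXiv:2603.02039.

\bibitem{jang26} H. Jang, S. S. Bakshi, and G.-W. Chern, Exact equivariance from ordinary neural networks for lattice many-body dynamics, arXiv:2609.27132.

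\bibitem{rayat26} A. Rayat, A. Lee, and G.-W. Chern, Graph-recurrent learning of emergent collective dynamics, arXiv:2610.31350.

\bibitem{gonon23} L. Gonon, L. Grigoryeva, and J.-P. Ortega, Ann. Appl. Probab. {\bf 33}, 28 (2023).

\bibitem{thomas21} J. Thomas, H. Chen, and C. Ortner, Rigorous body-order approximations of an electronic structure potential energy landscape, arXiv:2106.12572.

\bibitem{torabi26} T. Torabi, C. H. Ho, C. Ortner, and R. N. Qiu, Recovering from averages: An inverse problem perspective on machine-learning interatomic potentials, arXiv:2611.26819.

\bibitem{xi26} W. Xi, When do local score models extrapolate across size? A diagnostic theory and benchmark, arXiv:2606.09705.

\bibitem{khoo26} Y. Khoo, B. Li, Y. Wang, and S. Yang, Learning observable propagation with sparse local moments, arXiv:2611.18448.

\bibitem{dupuis16} P. Dupuis, M. A. Katsoulakis, Y. Pantazis, and P. Plech\'a\v{c}, Path-space information bounds for uncertainty quantification and sensitivity analysis of stochastic dynamics, arXiv:1503.05136.

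\bibitem{katsoulakis17} M. A. Katsoulakis, L. Rey-Bellet, and J. Wang, Scalable information inequalities for uncertainty quantification, arXiv:1605.04184.

\bibitem{marcovici26} I. Marcovici and S. Taati, Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful, arXiv:2605.16904.

\bibitem{video26} From local scores to local laws: Limits and guarantees of temporal locality in video diffusion, arXiv:2612.14941.

\bibitem{oono88} Y. Oono and S. Puri, Phys. Rev. A {\bf 38}, 434 (1988).

\bibitem{holstein59} T. Holstein, Ann. Phys. (N.Y.) {\bf 8}, 325 (1959).

\bibitem{bbk84} A. Br\"unger, C. L. Brooks III, and M. Karplus, Chem. Phys. Lett. {\bf 105}, 495 (1984).

\bibitem{gauthier21} D. J. Gauthier, E. Bollt, A. Griffith, and W. A. S. Barbosa, Nat. Commun. {\bf 12}, 5564 (2021).

\bibitem{barron93} A. R. Barron, IEEE Trans. Inf. Theory {\bf 39}, 930 (1993).

\bibitem{rahimi07} A. Rahimi and B. Recht, Random features for large-scale kernel machines, in {\em Advances in Neural Information Processing Systems 20} (2007).

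\bibitem{kohn96} W. Kohn, Phys. Rev. Lett. {\bf 76}, 3168 (1996).

\bibitem{odonnell14} R. O'Donnell, {\em Analysis of Boolean Functions} (Cambridge University Press, 2014), Chap.~8.

\bibitem{barvinok16} A. Barvinok, {\em Combinatorics and Complexity of Partition Functions} (Springer, 2016), Sec.~2.2.

\bibitem{wild23} D. S. Wild and \'A. M. Alhambra, Classical simulation of short-time quantum dynamics, arXiv:2210.11490.

\bibitem{bora26} A. Bora, S. S. Bakshi, H. Jang, and G.-W. Chern, Cooperative domain-wall dynamics in a two-dimensional quasiclassical Holstein model, arXiv:2609.28436.

\end{thebibliography}

\end{document}
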